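\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\fix}{\operatorname{fix}}

\title[On distinguishing iterates]{On distinguishing the iterates of random permutations and functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The largest advantage with which $q$ adaptive two-sided queries can distinguish the $r$-th power of a random permutation of $n$ points from a random permutation is determined, up to absolute constants, for all $n$, $q$ and $r$. For example, if $rq=o(n)$ then it is asymptotic to $(d(r)-1)q/n$, where $d(r)$ is the number of divisors of $r$. This settles the iterated random permutation problem of Minaud and Seurin, whose upper bound was $(2r+1)q/n$. For quantum queries we obtain the bound $O(d(r)q^2/n)$, and for iterated random functions the bound $O((d(r)+\log r)rq^2/n)$. In both, the factor depending on $r$ is best possible. The last result corrects a published estimate.
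\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the difficulty of telling $\pi^r$ from $\pi$, where $\pi$ is a uniformly distributed element of the symmetric group $S_n$, when the permutation and its inverse may be evaluated at only $q$ points. Minaud and Seurin \cite{MS} posed this as the \emph{iterated random permutation problem}. Its answer measures the security that may be lost by applying a block cipher $r$ times with the same key, as we explain in Section~\ref{sec:appl}.

It is proved in \cite{MS} that no distinguisher has advantage greater than $(2r+1)q/n$, and Nandi \cite{Nandi} gave a shorter proof of a weaker bound. In the other direction, for $q\le n/r$ an attack in \cite{MS} which follows a single cycle has advantage about $C(r)q/n$, where $C(r)=\sum_{g\mid r}\varphi(g)/g-1$. Earlier, Courtois, Bard and Ault \cite{CBA} had based attacks on the fact that $\pi^r$ has on average $d(r)$ fixed points, where $d(r)$ is the number of divisors of $r$. These results give the order of the advantage for fixed $r$, but they leave a gap of a factor $r^{1-o(1)}$, and the upper bound is trivial once $q\ge n/(2r)$. We close this gap for all values of the parameters. We also treat quantum queries, and the corresponding problem for random functions studied in \cite{BDDMN}.

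\subsection{Statement of results}
A \emph{distinguisher} is an algorithm, with no restriction on its running time, which adaptively asks for values $\sigma(x)$ or $\sigma^{-1}(x)$ of an unknown $\sigma\in S_n$ and then accepts or rejects. Its \emph{advantage} for two random permutations $\sigma,\sigma'$ is the absolute difference of its two acceptance probabilities. Let $\Delta_q(\sigma,\sigma')$ be the largest advantage attainable with at most $q$ queries. Throughout, $\pi$ is a uniformly distributed element of $S_n$, $\zeta$ is a uniformly distributed $n$-cycle, and
\[
A(n,q,r)=\Delta_q(\pi^r,\pi).
\]
We write $\ell_\sigma(x)$ for the length of the $\sigma$-cycle containing $x$. Our bounds are expressed in the following terms.

\begin{definition}\label{def:phi}
A \emph{profile} is a non-increasing sequence $\nu=(\nu_1,\nu_2,\dots)$ of non-negative integers with finite \emph{weight} $|\nu|=\sum_k\nu_k$. Given $n$ and $r$, put $\ell^*=\ell/\gcd(\ell,r)$ and $L=\{1\le \ell\le n:\gcd(\ell,r)>1\}$, and define
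\[
\Phi(n,q,r)=\max_{|\nu|\le q}\ \sum_{\ell\in L}\min\Big\{\frac1\ell,\frac{\nu_{\ell^*}}{n}\Big\}.
\]
\end{definition}

We call a random permutation \emph{invariant} if its distribution is unchanged by conjugation. The first theorem applies to every such permutation.

\begin{theorem}\label{thm:general}
Let $\sigma$ be an invariant random element of $S_n$, let $1\le q\le n/8$, and put
\[
\Theta_q(\sigma)=\max_{|\nu|\le q}\ \E\min\Big\{1,\frac1n\sum_{x=1}^n\nu_{\ell_\sigma(x)}\Big\}.
\]
Then $\frac12\Theta_q(\sigma)\le\Delta_q(\sigma,\zeta)\le40\,\Theta_q(\sigma)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n,q,r$ be positive integers and let $\Phi=\Phi(n,q,r)$.
\begin{enumerate}
\item[(a)] We have
\[
\frac{\min\{1,\Phi\}}{768}\le A(n,q,r)\le81\,\Phi\le81\,(d(r)-1)\frac qn .
\]
\item[(b)] With an absolute implied constant,
\[
A(n,q,r)=(d(r)-1)\frac qn\Big(1+O\Big(\frac{rq}{n}\Big)\Big).
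\]
\end{enumerate}
The lower bounds are attained without inverse queries.
\end{theorem}

Table~1 gives some special cases of part (a). The proof of part (b) shows that searching for a fixed point is asymptotically optimal when $rq=o(n)$. Following a single cycle loses a factor $2$ for $r=2$. It loses an unbounded factor in general, since $(C(r)+1)/d(r)=\prod_{p\mid r}(1-\frac1{2p})$ for squarefree $r$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$r$ & $q$ & Order of $A(n,q,r)$\\ \hline
$r\ge2$ & $q\le n/r$ & $d(r)q/n$\\
prime, $r\le n$ & arbitrary & $\min\{1,\ q/n,\ r^{-1}\log(2n/r)\}$\\
arbitrary & $q\ge n/8$ & $\min\{1,\sum_{\ell\in L}1/\ell\}$\\ \hline
\end{tabular}

\medskip
{\bf Table~1\quad Special cases}
\end{center}
\medskip

A \emph{quantum query} is an application of the unitary map
$|x,y,\pm\rangle\mapsto|x,y+\sigma^{\pm1}(x),\pm\rangle$, where the $n$ points are identified with an abelian group. Let $A^{\rm qu}(n,q,r)$ be the analogue of $A(n,q,r)$ for such queries.

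\begin{theorem}\label{thm:quantum}
For all $n,q,r$ we have $A^{\rm qu}(n,q,r)\le320\,(d(r)-1)q^2/n$. If $rq^2\le n/24$, then also $A^{\rm qu}(n,q,r)\ge(d(r)-1)q^2/(8n)$.
\end{theorem}

Finally let $f$ be a uniformly distributed function from $\{1,\dots,n\}$ to itself, and let $B(n,q,r)$ be the largest advantage for $f^r$ and $f$ attainable with $q$ classical forward queries. Bhaumik, Datta, Dutta, Mouha and Nandi \cite{BDDMN} state the upper bound $O((\log r)^3rq^2/n)$, against a known attack with advantage of order $rq^2/n$. We determine the optimal factor.

\begin{theorem}\label{thm:functions}
Let $n,q,r$ be positive integers with $r\ge2$.
\begin{enumerate}
\item[(a)] $B(n,q,r)\le\big(2d(r)+3\log(r+1)+10\big)rq^2/n$.
\item[(b)] If $q\ge2$ and $n\ge r^2q^2$, then $B(n,q,r)\ge\big(\frac1{18}r\sqrt{d(r)}-1\big)q^2/n$.
\item[(c)] The least number $K(r)$ such that $B(n,q,r)\le K(r)q^2/n$ for all $n$ and $q$ lies between two positive absolute constant multiples of $r(d(r)+\log r)$.
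\end{enumerate}
\end{theorem}

Part (a) improves the bound of \cite{BDDMN} whenever $d(r)=o((\log r)^3)$, and so for almost all $r$. On the other hand $d(r)$ is not bounded by any power of $\log r$, so part (b) shows that the bound of \cite{BDDMN} cannot hold uniformly in $r$. Unlike Theorem~\ref{thm:main}, the last two theorems do not give the order of the advantage in every range of the parameters.

\subsection{Remarks on the method}
As in \cite{MS}, we compare both $\pi^r$ and $\pi$ with $\zeta$. Tsaban \cite{Tsaban} showed that $\Delta_q(\pi,\zeta)=q/n$ for $q<n$. Until it closes a cycle, a distinguisher sees only disjoint paths, so the main task is to count the embeddings of a system of paths in a permutation. It is known that such counts depend only on the short cycles of the permutation, and do so polynomially; see \cite{CL,HR}. We need an estimate which remains accurate when the number of paths is proportional to $n$. We obtain it from an exact formula for the effect of one short cycle (Lemma~\ref{lem:exact}), whose terms are controlled by a geometric series with ratio $4q/n$.

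The comparison with $\zeta$ costs a term $q/n$, which can be much larger than $A(n,q,r)$. Lemma~\ref{lem:phi} shows that in this case it is enough to compare the full cycle types of $\pi^r$ and $\pi$.

Section~\ref{sec:profiles} contains the properties of $\Phi$ that we need. In Section~\ref{sec:paths} we count embeddings and prove Theorem~\ref{thm:general}. The other three theorems are proved in Sections~\ref{sec:main}--\ref{sec:functions}.

\subsection{Iterated block ciphers and hash functions}\label{sec:appl}
A block cipher with a random key is a random permutation $E$ of the set of $n$ blocks. A query to $E^r$ or its inverse can be answered with $r$ queries to $E$ or its inverse. Suppose that $E$ cannot be distinguished from $\pi$ with advantage greater than $\delta$ using $rq$ queries. Then, as observed in \cite{MS}, $E^r$ cannot be distinguished from $\pi$ with advantage greater than $\delta+A(n,q,r)$ using $q$ queries and comparable time. The second term is present even for an ideal cipher. For $r=2^{20}$ and $rq=o(n)$ it is asymptotic to $20q/n$, whereas the earlier bound was $(2^{21}+1)q/n$.

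The quantity $B(n,q,r)$ plays the same role for iterated pseudorandom functions, such as those used in password hashing. For the preimage and collision resistance of iterated functions, which we do not consider, see \cite{DH}.

\section{On profiles and divisors}\label{sec:profiles}
A profile $\nu$ corresponds to a multiset of positive integers $a_1,\dots,a_s$, its \emph{lengths}, by the rule $\nu_k=|\{i:a_i\ge k\}|$. We have $|\nu|=\sum a_i$ and $k\nu_k\le|\nu|$. Addition of profiles corresponds to union of multisets.

\begin{lemma}\label{lem:split}
Let $t$ be a positive integer. A profile of weight at most $tq$, all of whose lengths are at most $q$, is a sum of at most $2t$ profiles of weight at most $q$.
\end{lemma}

\begin{proof}
Divide the lengths into as few groups as possible, each with sum at most $q$. Any two groups have combined sum greater than $q$, so there are fewer than $2t$ groups.
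\end{proof}

Fix $n$ and $r$, and write
\[
\psi(\nu)=\sum_{\ell\in L}\min\Big\{\frac1\ell,\frac{\nu_{\ell^*}}n\Big\},\qquad
\Phi(q)=\Phi(n,q,r),\qquad H=\sum_{\ell\in L}\frac1\ell .
\]
Since $\ell=\ell^*\gcd(\ell,r)$, a given integer equals $\ell^*$ for at most $d(r)$ values of $\ell$, and at most $d(r)-1$ of these lie in $L$.

\begin{lemma}\label{lem:phi}
For every positive integer $q$ the following hold.
\begin{enumerate}
\item[(a)] $\Phi(q)\le\min\{H,(d(r)-1)q/n\}$.
\item[(b)] $\Phi(q)\ge\min\{H/2,\,q/n\}$.
\item[(c)] $\Phi(2q)\le6\Phi(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the preceding remark.

(b) We may assume that $L\ne\emptyset$. Let $p$ be the least prime factor of $r$, and consider the profile $\lambda_k=\lfloor n/(kp)\rfloor$. For $\ell\in L$ we have $p\ell^*\le\ell$, so $\lambda_{\ell^*}\ge\lfloor n/\ell\rfloor\ge n/(2\ell)$. Thus $\psi(\lambda)\ge H/2$, which suffices if $|\lambda|\le q$.

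Otherwise choose a profile $\nu$ of weight $q$ with $\nu_k\le\lambda_k$ for all $k$. If $\nu_k>0$ then $\ell=kp$ lies in $L$, and $\ell^*\le k$ and $\nu_k/n\le1/\ell$. This $\ell$ therefore contributes at least $\nu_k/n$ to $\psi(\nu)$, and $\psi(\nu)\ge q/n$.

(c) The function $\psi$ is subadditive. A profile of weight at most $2q$ has at most one length $a>q$, and by Lemma~\ref{lem:split} its other lengths contribute at most $4\Phi(q)$. Sorting the elements of $L$ by $g=\gcd(\ell,r)$, we see that the length $a$ contributes at most
\[
\frac{|\{\ell\in L:\ell^*\le a\}|}{n}\le\sum_{g\mid r,\ 1<g\le n}\min\Big\{\frac1g,\frac{2q}n\Big\}\le2\psi(q,0,0,\dots)\le2\Phi(q).\qedhere
\]
\end{proof}

The entries of Table~1 follow from Theorem~\ref{thm:main}(a) and this lemma, using the profile $(q,0,0,\dots)$ for the lower bound in the first row.

\section{Estimating proportions of permutations containing given paths}\label{sec:paths}
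We write $(x)_k=x(x-1)\cdots(x-k+1)$, and regard a permutation $\sigma$ as the set of arcs $x\to\sigma(x)$.

Let $q<n$. In proving upper bounds we may assume that the distinguisher is deterministic and makes exactly $q$ queries, each of which reveals a new arc. The set $\tau$ of revealed arcs is its \emph{transcript}. A possible transcript $\tau$ occurs precisely when $\sigma\supseteq\tau$. Hence, as in Patarin's method \cite{Patarin}, the advantage for $\sigma$ and $\sigma'$ is at most
\begin{equation}\label{eq:H}
\sum_\tau\max\big\{0,\ \Prob(\sigma'\supseteq\tau)-\Prob(\sigma\supseteq\tau)\big\},
\end{equation}
where the sum is over the possible transcripts. Every transcript obtained from $\zeta$ is acyclic, that is, a union of disjoint paths. For acyclic $\tau$,
\begin{equation}\label{eq:cycle}
\Prob(\zeta\supseteq\tau)=\frac1{(n-1)_q},\qquad
\Prob(\pi\supseteq\tau)=\frac1{(n)_q}=\frac{1-q/n}{(n-1)_q}.
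\end{equation}
In particular $\Delta_q(\pi,\zeta)\le q/n$.

\begin{notation}
Let $q\le n/8$, and let $\tau$ consist of $s$ disjoint paths with $a_1,\dots,a_s\ge1$ arcs, where $\sum a_i=q$. Let $\nu$ be the profile with these lengths. Put $b_i=a_i+1$, and for $I\subseteq\{1,\dots,s\}$ put $a_I=\sum_{i\in I}a_i$ and $b_I=a_I+|I|$. An \emph{embedding} is an injective map on vertices which takes arcs to arcs. Let $e(\sigma)$ be the number of embeddings of $\tau$ in $\sigma$, and let $e_m(I)$ be the number of embeddings of the union of the paths indexed by $I$ in an $m$-cycle.
\end{notation}

For invariant $\sigma$ we have $\Prob(\sigma\supseteq\tau)=\E\,e(\sigma)/(n)_{q+s}$. Since $e(\zeta)$ is constant, it follows that
\begin{equation}\label{eq:ratio}
\frac{\Prob(\sigma\supseteq\tau)}{\Prob(\zeta\supseteq\tau)}=\E\,\frac{e(\sigma)}{e(\zeta)}.
\end{equation}
Also $e_m(\emptyset)=1$. Placing one path first, and then arranging the other paths and the unused points in a line, gives
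\begin{equation}\label{eq:long}
e_m(I)=m\,(m-a_I-1)_{|I|-1}\qquad(I\neq\emptyset,\ m\ge2q).
\end{equation}

We work in the ring $R=\mathbb{R}[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$. Put $x^I=\prod_{i\in I}x_i$ and $Z_m=\sum_Ie_m(I)x^I$. If $\sigma$ has cycle lengths $m_1,m_2,\dots$, then $e(\sigma)$ is the coefficient of $x_1\cdots x_s$ in $Z_{m_1}Z_{m_2}\cdots$. Let $G_i(w)=w+w^2+\dots+w^{a_i}$, and let $c_J(m)$ be the coefficient of $w^m$ in $\prod_{i\in J}G_i(w)$.

\begin{lemma}\label{lem:exact}
There is a unit $y\in R$ such that, for all $m\ge1$,
\[
Z_m=y^{-m}\Big(1+m\sum_{J\ne\emptyset}(-1)^{|J|}(|J|-1)!\,c_J(m)\,x^Jy^{b_J}\Big).
\]
In particular $Z_m=y^{-m}$ for $m>q$.
\end{lemma}

\begin{proof}
An embedding divides a cycle into blocks, each of which is a path or an unused point. The generating function for one block is $F(z)=z+\sum_ix_iz^{b_i}$. Choose the block containing a specified point, the position of the point in that block, and the sequence of remaining blocks. This gives $\sum_{m\ge1}Z_mz^m=zF'(z)/(1-F(z))$, or equivalently
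\begin{equation}\label{eq:log}
\sum_{m\ge1}\frac{Z_mz^m}m=-\log(1-F(z)).
\end{equation}

Let $\mathfrak m=(x_1,\dots,x_s)$, so that $\mathfrak m^{s+1}=0$. The map $y\mapsto1-\sum_ix_iy^{b_i}$ takes elements congruent modulo $\mathfrak m^j$ to elements congruent modulo $\mathfrak m^{j+1}$. Iterating it therefore yields a fixed point $y\in1+\mathfrak m$. This is a unit and $F(y)=1$. Hence
\begin{align*}
1-F(yw)=F(y)-F(yw)&=(1-w)\Big(y+\sum_ix_iy^{b_i}(1+G_i(w))\Big)\\
&=(1-w)\Big(1+\sum_ix_iy^{b_i}G_i(w)\Big).
\end{align*}
The $j$-th power of the last sum is $j!\sum_{|J|=j}x^Jy^{b_J}\prod_{i\in J}G_i(w)$. The formula follows on putting $z=yw$ in (\ref{eq:log}), expanding the logarithm and comparing coefficients of $w^m$. Finally $c_J(m)=0$ for $m>q$.
\end{proof}

Now define
\[
u_m=\sum_{j\ge1}\Big(\frac{4q}n\Big)^{j-1}\nu_{\lceil m/j\rceil}.
\]
This sequence is positive and non-increasing, and
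\begin{equation}\label{eq:u}
\sum_{m\ge1}u_m=q\sum_{j\ge1}j\Big(\frac{4q}n\Big)^{j-1}=\frac q{(1-4q/n)^2}\le4q.
\end{equation}

\begin{lemma}\label{lem:embed}
Let $\sigma\in S_n$. Let $S$ be the number of points $x$ with $\ell_\sigma(x)\le q$, and let $U$ be the sum of $u_{\ell_\sigma(x)}$ over these points. If $S\le n/2$, then
\[
\frac{e(\sigma)}{e(\zeta)}\ge1-\frac U{n-S-2q}.
\]
\end{lemma}

\begin{proof}
Put $M=n-S-2q\ge n/4$. We may assume that $U<M$. Let $m\le q$ and $N\ge n-S$, and put $k=m+N$. As $N\ge4q$ and $b_J\le2q$, Lemma~\ref{lem:exact} gives
\[
Z_mZ_N=Z_k+m\sum_{J\ne\emptyset}(-1)^{|J|}(|J|-1)!\,c_J(m)\,x^JZ_{k-b_J}.
\]
Let $J\subseteq I$ and $|J|=j\ge1$. By (\ref{eq:long}),
\[
\frac{e_{k-b_J}(I\setminus J)}{e_k(I)}=
\begin{cases}
\dfrac{k-b_J}{k\,(k-a_I-1)_j}&\text{if }J\ne I,\\[3mm]
\dfrac1{k\,(k-a_I-1)_{j-1}}&\text{if }J=I.
\end{cases}
\]
Both expressions are at most $M^{-j}$, since $k-a_I-j\ge k-2q\ge M$. Thus $0\le x^JZ_{k-b_J}\le M^{-j}Z_k$, where inequalities in $R$ are read coefficientwise.

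Next, $\sum_iG_i(w)=\sum_h\nu_hw^h$, and every composition of $m$ into $j$ parts has a part of size at least $\lceil m/j\rceil$. Choosing the position of such a part and summing over the others, we see that the coefficient of $w^m$ in $(\sum_iG_i)^j$ is at most $jq^{j-1}\nu_{\lceil m/j\rceil}$. Hence
\[
\sum_{|J|=j}(j-1)!\,c_J(m)\le q^{j-1}\nu_{\lceil m/j\rceil}.
\]
Since $q/M\le4q/n$, these estimates give
\begin{equation}\label{eq:merge}
Z_mZ_N\ge\Big(1-\frac{mu_m}M\Big)Z_{m+N}.
\end{equation}

By Lemma~\ref{lem:exact}, the cycles of $\sigma$ of length greater than $q$ together contribute the factor $y^{-(n-S)}=Z_{n-S}$. Let $m_1,\dots,m_t$ be the other cycle lengths, so that $U=\sum_im_iu_{m_i}$. All the $Z_m$ have non-negative coefficients, so we may apply (\ref{eq:merge}) to these cycles in turn. We obtain
\[
Z_{m_1}\cdots Z_{m_t}Z_{n-S}\ge\prod_{i=1}^t\Big(1-\frac{m_iu_{m_i}}M\Big)Z_n\ge\Big(1-\frac UM\Big)Z_n,
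\]
and the lemma follows on taking the coefficient of $x_1\cdots x_s$.
\end{proof}

The lower bounds come from the following distinguisher, the \emph{walk test} of a profile $\lambda$. For each length $a$ of $\lambda$ it chooses an independent uniform point $x$ and computes $\sigma(x),\dots,\sigma^a(x)$. It accepts if some walk returns to its starting point. It makes $|\lambda|$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an acyclic transcript $\tau$. Put $v_m=\lceil u_m\rceil$ for $m\le q$ and $v_m=0$ for $m>q$, and let $V=\sum_xv_{\ell_\sigma(x)}$. Then $V\ge U$ and $V\ge S$. For every element $\sigma$ of $S_n$ we have
\[
e(\sigma)/e(\zeta)\ge1-\min\{1,4V/n\}.
\]
Indeed this follows from Lemma~\ref{lem:embed} if $S\le n/2$, and otherwise the right side is zero. By (\ref{eq:u}), $v$ is a profile of weight at most $5q$ with all lengths at most $q$. By Lemma~\ref{lem:split} it is a sum of at most ten profiles of weight at most $q$, so $\E\min\{1,4V/n\}\le40\,\Theta_q(\sigma)$. Now (\ref{eq:ratio}) gives
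\begin{equation}\label{eq:pointwise}
\Prob(\sigma\supseteq\tau)\ge\big(1-40\,\Theta_q(\sigma)\big)\Prob(\zeta\supseteq\tau),
\end{equation}
and the upper bound follows from (\ref{eq:H}).

If $|\lambda|\le q$, the walk test of $\lambda$ never accepts $\zeta$. Given $\sigma$, its walks return independently, with probabilities whose sum is $X=\frac1n\sum_x\lambda_{\ell_\sigma(x)}$. It therefore accepts with probability at least $1-\exp(-X)\ge\frac12\min\{1,X\}$. This proves the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
A \emph{cycle sum} with \emph{values} $\xi_1,\dots,\xi_n\ge0$ is the random variable obtained by adding $\xi_\ell$ for each $\ell$-cycle of $\pi$. We estimate moments by the standard device of conditioning on the cycle through a specified point, which is applied to the equation $x^m=1$ in \cite{NP}, for example.

\begin{lemma}\label{lem:moments}
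Let $X,Y$ be cycle sums with values $\xi_\ell,\eta_\ell$. Then $\E X=\sum_\ell\xi_\ell/\ell$ and $\E(XY)\le\E X\,(\E Y+\max_\ell\eta_\ell)$.
\end{lemma}

\begin{proof}
Share the value $\xi_\ell$ equally among the points of each $\ell$-cycle. The cycle through a given point has length $\ell$ with probability $1/n$, and given this cycle, $\pi$ is uniform on the other points. This yields the first formula, and also $\E(XY)=\sum_\ell(\xi_\ell/\ell)(\eta_\ell+\sum_{k\le n-\ell}\eta_k/k)$.
\end{proof}

An $\ell$-cycle of $\pi$ splits into cycles of $\pi^r$ of length $\ell^*$. In particular, for $r\le n$ the number of fixed points of $\pi^r$ satisfies
\begin{equation}\label{eq:fix}
\E\fix(\pi^r)=d(r),\qquad\E\big(\fix(\pi^r)^2\big)\le2r\,d(r).
\end{equation}

\begin{proof}[Proof of the upper bounds in \rm(a)]
By subadditivity of $t\mapsto\min\{1,t\}$ and Lemma~\ref{lem:moments},
\[
\Theta_q(\pi^r)\le\max_{|\nu|\le q}\sum_{\ell\le n}\frac1\ell\min\Big\{1,\frac{\ell\nu_{\ell^*}}n\Big\}\le\Phi+\frac qn,
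\]
because $\ell^*=\ell$ for $\ell\notin L$. Hence Theorem~\ref{thm:general} and (\ref{eq:cycle}) give
\[
A(n,q,r)\le40\,\Phi+41q/n
\]
for $q\le n/8$, and this is trivial for larger $q$.

If $\pi$ has no cycle with length in $L$, then $\pi$ and $\pi^r$ have the same cycle type. Both are invariant, so their total variation distance equals that of their cycle types, and $A(n,q,r)\le H$. By Lemma~\ref{lem:phi}(b), either $q/n\le\Phi$ or $H\le2\Phi$. In each case $A(n,q,r)\le81\,\Phi$. The last inequality in (a) follows from Lemma~\ref{lem:phi}(a).
\end{proof}

\begin{proof}[Proof of the lower bound in \rm(a)]
We may assume that $L\ne\emptyset$. Suppose first that $q\le n/8$. By Lemma~\ref{lem:phi}(c) there is a non-zero profile $\nu$ of weight at most $\lceil q/2\rceil$ with $\psi(\nu)\ge\Phi/6$. Define
\[
\lambda_k=\nu_k+\nu_{2k}+\nu_{4k}+\cdots.
\]
Each length $a$ of $\nu$ contributes $\sum_{j\ge0}\lfloor a/2^j\rfloor\le2a-1$ to $|\lambda|$, so $|\lambda|\le q$. For $\ell\in L$ we have $\ell\ge2\ell^*$, and therefore
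\begin{equation}\label{eq:gain}
\lambda_{\ell^*}-\lambda_\ell\ge\lambda_{\ell^*}-\lambda_{2\ell^*}=\nu_{\ell^*}.
\end{equation}

Apply the walk test of $\lambda$. Given $\pi$, let the $i$-th walk return with probability $\alpha_i$ under $\pi$, and with probability $\alpha_i+\beta_i$ under $\pi^r$. Then $\beta_i\ge0$, and $X=\sum\alpha_i$ and $Y=\sum\beta_i$ are cycle sums with values $\ell\lambda_\ell/n$ and $\ell(\lambda_{\ell^*}-\lambda_\ell)/n$ respectively. Put $\theta=1/(2\max\{1,\psi(\nu)\})$, and let $W$ be the cycle sum with values $\theta\min\{1,\ell\nu_{\ell^*}/n\}$ for $\ell\in L$ and $0$ otherwise. By (\ref{eq:gain}), $W\le Y$. Since $1-\alpha_i-\beta_i\le(1-\alpha_i)\exp(-\beta_i)$, the advantage is
\begin{align*}
\E\Big(\prod_i(1-\alpha_i)-\prod_i(1-\alpha_i-\beta_i)\Big)&\ge\E\big((1-X)(1-\exp(-W))\big)\\
&\ge\E W-\tfrac12\E(W^2)-\E(WX).
\end{align*}
Here $\E W=\frac12\min\{1,\psi(\nu)\}$. The mean and the values of $W$ are at most $1/2$, and those of $X$ are at most $q/n\le1/8$. So Lemma~\ref{lem:moments} gives $\E(W^2)\le\E W$ and $\E(WX)\le\frac14\E W$. Thus
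\[
A(n,q,r)\ge\tfrac14\E W\ge\tfrac1{48}\min\{1,\Phi\}.
\]

If $q>n/8$ and $n\ge8$, we use only $q'=\lfloor n/8\rfloor\ge n/16$ queries. By Lemma~\ref{lem:phi}, $\Phi(q')\ge\min\{H/2,1/16\}\ge\frac1{16}\min\{1,\Phi(q)\}$, which gives the constant $768$. If $n<8$, then $\pi^r$ fixes a given point with probability at least $2/n$, since $L\ne\emptyset$. So one query gives advantage at least $1/7$.
\end{proof}

\begin{proof}[Proof of \rm(b)]
Put $d=d(r)$ and $\varepsilon=rq/n$. By part (a) we may assume that $r\ge2$ and $\varepsilon\le1/16$. As $d\le2(d-1)$, it suffices to show that
\[
A(n,q,r)=(d-1)q/n+O(\varepsilon dq/n).
\]
For the lower bound, query $q$ independent uniform points and accept if one is fixed. Given $\sigma$, the acceptance probability lies between $t-t^2/2$ and $t$, where $t=q\fix(\sigma)/n$. By (\ref{eq:fix}) the advantage is at least $(d-1)q/n-\varepsilon dq/n$.

For the upper bound we estimate (\ref{eq:H}) with $\sigma=\pi^r$ and $\sigma'=\pi$. First let $\tau$ be acyclic. Lemma~\ref{lem:embed} implies
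\[
\frac{e(\pi^r)}{e(\zeta)}\ge1-\frac Un-\frac{4U(S+2q)}{n^2}-\frac{4S^2}{n^2},
\]
and this also holds when $S>n/2$, as the right side is then negative. Both $S$ and $U$ are cycle sums. The values of $S$ are at most $rq$, and $\E S\le dq\le rq$. By (\ref{eq:u}), $\E U\le dq(1+O(\varepsilon))$. Lemma~\ref{lem:moments} gives $\E(S^2)\le2drq^2$ and $\E(US)\le2rq\,\E U$. So, by (\ref{eq:cycle}) and (\ref{eq:ratio}),
\[
\Prob(\pi\supseteq\tau)-\Prob(\pi^r\supseteq\tau)\le\big(d-1+O(\varepsilon d)\big)\frac qn\,\Prob(\zeta\supseteq\tau).
\]
Hence the acyclic transcripts contribute at most $(d-1+O(\varepsilon d))q/n$.

Each query to $\pi$ closes a cycle with conditional probability at most $1/(n-q)\le2/n$. So under $\pi$ the transcripts with at least one cycle have total probability $O(q/n)$, and those with at least two have total probability $O(q^2/n^2)=O(\varepsilon q/n)$. It is therefore enough to prove that
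\begin{equation}\label{eq:onecycle}
\Prob(\pi^r\supseteq\tau)\ge(1-O(\varepsilon))/(n)_q
\end{equation}
whenever $\tau$ consists of one cycle $C$, of length $k$ say, and an acyclic part $\tau'$.

Let $\mathcal E$ be the event that $\pi^r$ contains $C$ and the points of $C$ lie in a $\pi$-cycle of length $kr$. Since $kr\le n$, we have $\Prob(\mathcal E)=1/(n)_k$. This proves (\ref{eq:onecycle}) if $k=q$, so suppose that $k<q$. Given $\mathcal E$, the restriction $\rho$ of $\pi^r$ to the $n-k$ points outside $C$ is invariant. It consists of $r-1$ cycles of length $k$ and the $r$-th power of a uniform permutation of $n-kr$ points. Thus, for $|\lambda|\le q$,
\[
\E\sum_x\lambda_{\ell_\rho(x)}\le(r-1)k\lambda_k+dq\le2rq,
\]
and so $\Theta_{q-k}(\rho)=O(\varepsilon)$. As $q-k\le(n-k)/8$, we may apply (\ref{eq:pointwise}) in degree $n-k$ to get $\Prob(\rho\supseteq\tau'\mid\mathcal E)\ge(1-O(\varepsilon))/(n-k)_{q-k}$. Multiplying by $\Prob(\mathcal E)$ gives (\ref{eq:onecycle}).
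\end{proof}

\section{Proof of Theorem~\ref{thm:quantum}}\label{sec:quantum}
We use the polynomial method of \cite{BBCMW}, together with Markov's inequality as applied in \cite{NS}. That inequality states that if a real polynomial of degree $D$ maps an interval of length $T$ into an interval of length $h$, then its derivative there has absolute value at most $D^2h/T$. Let $c_m(\sigma)$ be the number of $m$-cycles of $\sigma$.

\begin{lemma}\label{lem:quantum}
Let $q\le n/16$, and let $p(\sigma)$ be the probability that a given algorithm making $q$ quantum queries accepts a uniformly distributed conjugate of $\sigma\in S_n$. Then
\[
|p(\sigma)-p(\zeta)|\le\frac{64q^2}n\sum_{m\le2q}\frac{c_m(\sigma)}m .
\]
\end{lemma}

\begin{proof}
The entries of the query matrix are linear in the indicators of the events $\sigma(x)=y$. So the acceptance probability is a polynomial of degree at most $2q$ in these indicators. Averaging over conjugates expresses $p(\sigma)$ as a linear combination of the numbers of embeddings in $\sigma$ of digraphs with at most $2q$ arcs. By M\"obius inversion over partitions of the vertex set, we may replace embeddings by homomorphisms.

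The number of homomorphisms is multiplicative over components. For a connected digraph with $a$ arcs it is $\fix(\sigma^h)$, where $h\le a$ is the greatest common divisor of the net lengths of its closed walks. This equals $n$ if $h=0$, and $\sum_{m\mid h}mc_m(\sigma)$ otherwise. Hence $p(\sigma)=Q(c_1(\sigma),\dots,c_{2q}(\sigma))$ for a polynomial $Q$ of degree at most $2q/m$ in its $m$-th variable (compare \cite{HR}).

Every vector $c$ of non-negative integers with $\sum mc_m\le3n/4$ arises from a permutation, because the remaining points can be put in one cycle of length greater than $2q$. So $0\le Q(c)\le1$ for these vectors. Fix such a $c$ with $\sum mc_m\le n/2$, fix $m\le2q$, and let $P(t)$ be the value of $Q$ when $t$ is added to $c_m$. Then $P$ has degree $D\le2q/m$, and $0\le P(t)\le1$ for $t=0,1,\dots,T$, where $T=\lfloor n/(4m)\rfloor\ge n/(8m)$.

Let $\beta$ be the maximum of $|P'|$ on $[0,T]$. On this interval $P$ takes values in $[-\beta/2,1+\beta/2]$, so $\beta\le D^2(1+\beta)/T$. If $D^2/T\le1/2$ this gives $\beta\le2D^2/T$. Hence
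\[
|P(1)-P(0)|\le\frac{2D^2}T\le\frac{64q^2}{mn},
\]
and this is trivial if $D^2/T>1/2$.

Starting from $c=0$ and adding one cycle at a time proves the lemma when $\sum_{m\le2q}mc_m(\sigma)\le n/2$. Otherwise $\sum_{m\le2q}c_m(\sigma)/m>n/(8q^2)$, and the asserted bound exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
We may assume that $d=d(r)\ge2$. For the upper bound we may also assume that $q\le n/16$, as it is trivial otherwise. By Lemma~\ref{lem:moments}, $\E c_m(\pi^r)\le d/m$ and $\E c_m(\pi)=1/m$. Lemma~\ref{lem:quantum} now gives
\[
A^{\rm qu}(n,q,r)\le\frac{64(d+1)q^2}n\sum_{m\ge1}\frac1{m^2}\le\frac{320(d-1)q^2}n.
\]

For the lower bound let $T\ge q/2$ be the largest odd integer not exceeding $q$. Search for a fixed point using $(T-1)/2$ Grover iterations, each costing two queries, and check the result with one more query. By \cite{BBHT} this succeeds with probability $\sin^2(T\theta)$, where $\theta=\arcsin\sqrt{\fix(\sigma)/n}$. Put $t=T^2\fix(\sigma)/n$. The inequalities $|\sin T\theta|\le T\sin\theta$, $\sin^2u\ge u^2-u^4/3$ and $\sin\theta\le\theta\le1.6\sin\theta$ give
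\[
t-3t^2\le\sin^2(T\theta)\le t.
\]
By (\ref{eq:fix}) and the hypothesis $rq^2\le n/24$, the advantage is at least
\[
\frac{(d-1)T^2}n-\frac{6drT^4}{n^2}\ge\frac{(d-1)T^2}{2n}\ge\frac{(d-1)q^2}{8n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:functions}}\label{sec:functions}
For a point $x$ write $x_t=f^t(x)$. The orbit of $x$ has \emph{tail} $\mu\ge0$ and \emph{period} $c\ge1$ if $x_0,\dots,x_{\mu+c-1}$ are distinct and $x_{\mu+c}=x_\mu$. This happens with probability
\begin{equation}\label{eq:rho}
\frac1n\prod_{i=1}^{\mu+c-1}\Big(1-\frac in\Big),
\end{equation}
which is at most $1/n$, and is at least $1/(2n)$ if $(\mu+c)^2\le n$.

The \emph{walk} of length $a$ from $x$ is the sequence $x_0,x_r,\dots,x_{ar}$. We call it \emph{degenerate} if $\mu\le ra$ and $c^*\le a$. A walk with a repeated point is degenerate. By (\ref{eq:rho}), a walk is degenerate with probability at most
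\begin{equation}\label{eq:degenerate}
(ra+1)\,a\,d(r)/n\le2r\,d(r)a^2/n.
\end{equation}
As in \cite{BDDMN}, the upper bound reduces to coincidences within one walk or between two.

\begin{lemma}\label{lem:two}
Let $x,y$ be independent uniform points and let $a\ge b\ge1$. The probability that the walk of length $a$ from $x$ is non-degenerate and meets the walk of length $b$ from $y$ is at most $6rab\,(3+\log(r+1))/n$.
\end{lemma}

\begin{proof}
Condition on the orbit of $x$, and suppose that its walk is non-degenerate. If the walks meet, then the orbit of $y$ first enters that of $x$ at a time $t\le rb$, say $y_t=x_u$ with $u<\mu+c$. Each pair $(t,u)$ has conditional probability at most $1/n$. This is clear for $t=0$. For $t\ge1$ the points $y_0,\dots,y_{t-1}$ must be distinct and outside the orbit of $x$, and then $f(y_{t-1})$ is uniform.

If $x_{ri}=y_{rj}$ with $i\le a$ and $j\le b$, then $x_{ri}=x_{u+rj-t}$. There are at most $(rb+1)(a+b+1)\le6rab$ choices for $t$ and $i-j$. If $\mu>ra$, then $x_{ri}$ occurs only once in the orbit, so $u=t+r(i-j)$. If $\mu\le ra$, then $c\ge c^*>a$ and hence $\mu<rc$. In this case $u\equiv t+r(i-j)\pmod c$, which leaves at most $2+\mu/c$ values of $u$.

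The probability is therefore at most $6rab\,(2+\E X)/n$, where $X=\mu/c$ if $\mu<rc$ and $X=0$ otherwise. By (\ref{eq:rho}), given $\mu+c=m$ the period is uniform on $\{1,\dots,m\}$. So
\[
\E(X\mid\mu+c=m)\le\sum_{m/(r+1)<c\le m}\frac1c\le1+\log(r+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
(a) We may assume that $q<n$ and that the distinguisher is deterministic and makes $q$ distinct queries. Call a transcript \emph{good} if each answer differs from the current query and from all earlier queries and answers. Under $f$ the transcript fails to be good with probability at most $\sum_{i\le q}(2i-1)/n=q^2/n$.

A good transcript $\tau$ consists of disjoint paths, with $a_1,\dots,a_s$ arcs say, where $\sum a_i=q$. Take walks of these lengths from independent uniform points, and let $\delta$ be the probability that their $q+s$ points are not all distinct. By (\ref{eq:degenerate}) and Lemma~\ref{lem:two},
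\[
\delta\le\big(2d(r)+9+3\log(r+1)\big)rq^2/n.
\]
The distribution of $f^r$ is unchanged by conjugation, so
\[
1-\delta=(n)_{q+s}\,n^{-s}\Prob(f^r\supseteq\tau)\le n^q\Prob(f^r\supseteq\tau).
\]
Since $\Prob(f\supseteq\tau)=n^{-q}$, part (a) follows from (\ref{eq:H}), which holds equally for functions.

(b) Follow a single walk of length $q$, and accept if a point is repeated. Under $f$ this has probability at most $q^2/n$. Put $a=\lfloor q/2\rfloor\ge q/3$. Under $f^r$ there is a repetition whenever $\mu\le ra$ and $c^*\le a$, because then $x_{ra}=x_{r(a+c^*)}$. For these pairs $\mu+c\le rq$, so each has probability at least $1/(2n)$. Thus
\begin{equation}\label{eq:selfattack}
nB(n,q,r)\ge\tfrac12ra\,|\{c:c^*\le a\}|-q^2.
\end{equation}

Write $r=\prod p^{e_p}$. The number of $c$ with $c^*=k$ equals the number of divisors of $r$ coprime to $k$, namely $\prod_{p\nmid k}(e_p+1)$. Each prime divides at most half of $1,\dots,a$. So the inequality of arithmetic and geometric means gives $|\{c:c^*\le a\}|\ge a\sqrt{d(r)}$, and (b) follows.

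(c) The upper bound is part (a). Taking $q=2$ in (\ref{eq:selfattack}) gives
\begin{equation}\label{eq:K1}
4K(r)\ge\tfrac12r\,d(r)-4.
\end{equation}

Next let $n=9r^2$. Query two independent uniform points $x,y$, and accept if the answers agree. Under $f$ this has probability at most $2/n$. Consider integers with
\[
r/2\le\mu\le r,\qquad1\le c\le r,\qquad0\le t\le u<\mu,\qquad t\equiv u\pmod c.
\]
Suppose that the orbit of $x$ has tail $\mu$ and period $c$, and that the orbit of $y$ first enters it at $y_t=x_u$. Then $y_r=x_{r+u-t}=x_r$. These events are disjoint, and since $\mu+c+t\le3r$, each has probability
\[
\frac1{n^2}\prod_{i=1}^{\mu+c+t-1}\Big(1-\frac in\Big)\ge\frac1{2n^2}.
\]
For given $\mu$ and $c$ there are at least $\mu^2/(2c)\ge r^2/(8c)$ pairs $(t,u)$, by the Cauchy--Schwarz inequality. So $f^r$ is accepted with probability at least $r^3\log r/(32n^2)=r\log r/(288n)$, and
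\begin{equation}\label{eq:K2}
4K(r)\ge\tfrac1{288}r\log r-2.
\end{equation}

Inequalities (\ref{eq:K1}) and (\ref{eq:K2}) prove (c) for large $r$. Finally, by (\ref{eq:rho}), $n\Prob(f^r(x)=x)\to d(r)$ as $n\to\infty$. So one query shows that $K(r)\ge d(r)-1\ge1$, which deals with the remaining values of $r$.
\end{proof}

\end{document}
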